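# Inverse scattering on non-compact conic manifolds: a short proof of uniqueness

Claude

*Autonomous unpublished manuscript*

## Introduction and summary

Isozaki and Lassas [IL] proved that one diagonal entry of the scattering matrix, known at all energies, determines a non-compact Riemannian manifold with conic singularities. We give a short proof in two steps. First, integration by parts on the ends shows that this entry determines the resolvent on the observed end. Two manifolds with the same data are therefore related by a unitary operator intertwining their Laplacians. Second, we show that this operator carries distance functions to distance functions. No lemma of [IL] is used.

### 0.1. Manifolds with ends

Let $\mathcal M=\mathcal M^{reg}\cup\mathcal M^{sing}$ be a connected conic manifold admitting group action (CMGA) in the sense of [IL], of dimension $n\ge2$. From the assumptions of [IL] we retain the following.

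**(H-1)** $\mathcal M$ is covered by charts $\Gamma\backslash\widetilde U$, where $\widetilde U\subset\mathbb R^n$ is open and convex and $\Gamma$ is a finite group. The preimage of $\mathcal M^{sing}$ in $\widetilde U$ is closed and has 2-capacity zero. Off this set $\Gamma$ acts freely, and the metric lifts to a smooth invariant metric lying between two positive multiples of the Euclidean metric.

**(H-2)** $\mathcal M$ has finitely many ends $(0,\infty)\times M$, and removing their parts $\{r>R\}$ leaves a compact set. Each $M$ is a compact connected CMGA, the regular part of the end is $(0,\infty)\times M^{reg}$, and its metric is $dr^2+\rho(r)^2h(r)$. For each end there are $c_0\in\mathbb R$, $\sigma>0$ and a conic metric $h_\infty$ such that
$$
|\partial_r^m(\rho'/\rho-c_0)|+|\partial_r^m(h(r)-h_\infty)|_{h_\infty}\le C_mr^{-\sigma-m},\qquad r\ge1,\ m\ge0 .
$$

An end is *regular* if $\rho'/\rho\ge\beta/r$ for some $\beta>0$ and all large $r$. It is a *cusp* if $\rho\to0$, and a *pure cusp* if also $h(r)=h_\infty$. Its threshold is $E=((n-1)c_0/2)^2$.

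Let $H=-\Delta$ be the Friedrichs Laplacian. Its form domain $H^1(\mathcal M)$ is the closure of the compactly supported functions that are smooth in the charts. Equations are understood weakly, in $H^1_{loc}$. The distance $d$ is the infimum of the lengths of piecewise $C^1$ paths containing finitely many singular points. The last assumption of [IL] is this.

**(L)** At every singular point $x$,
$$
\Lambda(x):=\lim_{t\downarrow0}\frac{\operatorname{vol}(B(x,t)\cap\mathcal M^{reg})}{\operatorname{vol}_{\mathbb R^n}B(0,t)}\ne1 .
$$

### 0.2. Scattering from a regular end and from a cusp

Let $\lambda$ exceed all thresholds. On an end, put $k=\sqrt{\lambda-E}$ and represent a function $u$ by its *reduced form* $w=\rho^{(n-1)/2}u$. Let $\|\cdot\|$ be the norm of $L^2(M,h(r))$, and let $e_0,e_1,\dots$ be an orthonormal eigenbasis of $(M,h_\infty)$, with $e_0$ constant. Put
$$
\mathsf M[f]=\limsup_{R\to\infty}\frac1R\int^Rf(r)\,dr ,
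$$
with any fixed lower limit. We write $w\in\mathcal B^*$ if $\mathsf M[\|w\|^2]<\infty$, and $v\simeq w$ if $\mathsf M[\|v-w\|^2]=0$.

The S-matrix of [IL] maps $c^{in}$ to $c^{out}$ for solutions of $-\Delta u=\lambda u$ that have on each end an expansion
$$
w\simeq\sum_\ell\big(c_\ell^{in}\theta_\ell^{in}(r)-c_\ell^{out}\theta_\ell^{out}(r)\big)e_\ell .\tag{0.1}
$$
The coefficients are square summable, and only $\ell=0$ occurs on a cusp. The $\theta$'s are explicit WKB factors. We need only that they are uniformly bounded and that, for each $\ell$ and large $r$, $\theta^{in}_\ell$ and $\theta^{out}_\ell$ are non-zero multiples of $e^{-i\varphi_\ell}$ and $e^{i\varphi_\ell}$, where $\varphi_\ell$ is real, $\varphi_\ell'\to k$ and $\varphi_\ell''\to0$.

On a pure cusp the variables separate. For each $\ell$ one fixes independent solutions $y^{in}_\ell(r)e_\ell$ and $y^{out}_\ell(r)e_\ell$ in reduced form. Here $y_0^{out}e_0$ satisfies (0.1) with $c^{in}=0$, and $y^{out}_\ell\to0$ for $\ell\ge1$. The *generalized* S-matrix is defined by replacing (0.1) on this cusp by
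$$
w=\sum_\ell\big(c^{in}_\ell y^{in}_\ell-c_\ell^{out}y^{out}_\ell\big)e_\ell\qquad\text{for large }r.\tag{0.2}
$$
If $c^{in}=0$, then (0.2) implies (0.1) with $c^{in}=0$. Indeed, beyond a point independent of $\ell\ge1$, the radial equation makes $|y_\ell^{out}|^2$ convex, so it decreases to zero. It therefore does not matter which convention is used on the unobserved cusps.

Let $\mathcal M^{(1)}$ and $\mathcal M^{(2)}$ have isometric first ends. We identify these ends, together with the coordinate $r$ and the normalizations above. Equality of the $(1,1)$ entries at $\lambda$ gives, by definition, the following statement.

**(S)** For each $\ell$ there are solutions $u^{(i)}$ of $-\Delta u=\lambda u$ on $\mathcal M^{(i)}$, $i=1,2$, with $c^{in}=0$ on all ends but the first. On the first end both have $c^{in}_m=\delta_{m\ell}$, and they have the same $c^{out}$.

The existence of the S-matrix is the forward problem, which the uniqueness theorem presupposes. We do not reprove it, and we use nothing about the S-matrix except (S).

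### 0.3. Main theorem

**Theorem A.** *Let $\mathcal M^{(1)},\mathcal M^{(2)}$ satisfy (H-1) and (H-2), and let them have a common first end which is regular or a pure cusp. Suppose that the $(1,1)$ entries of their S-matrices (generalized, in the case of a cusp) coincide on a set of energies of positive measure above all thresholds. Then:*

1. *There is a distance-preserving homeomorphism $\Phi:\mathcal M^{(1)}\to\mathcal M^{(2)}$ which is the identity on the common end.*

*If both manifolds satisfy (L), then also:*

2. *$\Phi$ maps the singular set onto the singular set.*
3. *$\Phi$ is a smooth Riemannian isometry between the regular parts.*

This contains the main theorem of [IL] (Chapter 2, §6), read with its standing hypothesis that the first ends are isometric, as in Theorems B, D and F there. The numbers of ends need not agree a priori. Assumptions (D) and (A-4-1) of [IL] are not used, and (L) enters only in the last paragraph of the proof.

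### 0.4. Related works

The proof in [IL] develops that of [IKL] for surfaces, and we know of no other proof in this generality. Its analytic part uses a description of the domain of $H$, the limiting absorption principle on every end, asymptotic expansions of the resolvent, and the generalized Fourier transform. Its geometric part uses $\Gamma$-convergence of smoothed metrics, recovery of volumes and cut distances, reconstruction from boundary distance functions, and continuation of Green's functions. None of these is needed below. We keep from [IL] the passage through the resolvent on the observed end, the use of Rellich's and Tataru's theorems, and the detection of singular points by $\Lambda$.

The functional $K$ in Chapter 1 goes back to Kato [K], and radiation estimates by integration by parts go back to Eidus [E]. Our proof of Rellich's theorem combines $K$ with logarithmic convexity in the manner of Agmon and Nirenberg [AN]. It covers every $\beta>0$, including the range $\beta\le1/3$ left open in [IL]. For smooth ends, see the Rellich theorem of Ito and Skibsted [IS].

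Chapter 2 belongs to the boundary control method of Belishev and Belishev–Kurylev [B1, BK, KKL]. Belishev [B2] introduced the idea of treating distance functions as operators, points as the maximal ones, and distance as the norm of their difference; see also [BD]. Separating points by extending a geodesic is a standard argument of the method.

Interior data are treated in [HLOS] for smooth complete manifolds, in [KLLY] for compact orbifolds, and by Honda and Lu [HL] for a class of compact RCD spaces. The last paper also works directly on the singular space and applies unique continuation on the regular set. These results do not cover the present spaces, which are non-compact and may have branching geodesics, for example at a cone of angle greater than $2\pi$.

### 0.5. Quoted results

Apart from textbook facts, we use two theorems.

**(Q-1)** (Birman–Èntina [BE]; see [Y, §6.1].) *If $H$ is self-adjoint and $G$ is Hilbert–Schmidt, then for almost every $\lambda\in\mathbb R$ the operator $G(H-\lambda-i\epsilon)^{-1}G^*$ converges in norm as $\epsilon\downarrow0$.*

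**(Q-2)** (Tataru [T]; see [LL, Theorem 3.21].) *Let $X$ be a smooth Riemannian manifold and $V\subset X$ open. Suppose $u\in H^1_{loc}((-T,T)\times X)$ solves the wave equation and vanishes on $(-T,T)\times V$. Then $u$ vanishes near $(0,x)$ whenever $x$ is joined to $V$ by a path of length less than $T$.*

Only a neighbourhood of the path is involved in (Q-2), so $X$ need not be complete. Applied to $e^{i\sqrt\lambda t}u$, it shows that a solution of $-\Delta u=\lambda u$ on an end which vanishes for large $r$ vanishes on the whole end.

# Chapter 1. Analysis on the ends

## 1. Integral identities and radiation condition

Fix an end and $\lambda>E$. Let $(\cdot,\cdot)$ be the inner product of $L^2(M,h(r))$, linear in the first entry, and put $\langle v,w\rangle=(v,\bar w)$. Let $L(r)\ge0$ be the Laplacian of $(M,h(r))$ and $q_r$ its form. The form domain $H^1(M)$ is independent of $r$, and it embeds compactly in $L^2(M)$ by (H-1). Put
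$$
\omega=\frac{n-1}2\,\frac{\rho'}{\rho},\qquad p=\partial_r\log\sqrt{\det h(r)},\qquad\kappa=\lambda-\omega^2-\omega'-p\omega .
$$
In reduced form, the equation $-\Delta u=(\lambda+i\epsilon)u$ reads
$$
w''+pw'+(\kappa+i\epsilon)w=\rho^{-2}Lw .\tag{1.1}
$$
By (H-2), $\omega$ is bounded, $\kappa\to k^2$ uniformly, and
$$
|p|+|\kappa'|\le Cr^{-1-\sigma},\qquad|(\partial_rq_r)(\phi)|\le Cr^{-1-\sigma}q_r(\phi).\tag{1.2}
$$

The local energy inequality, applied to difference quotients in $r$, shows that $w$ is a smooth $H^1(M)$-valued function of $r$. It also shows that if solutions of (1.1) converge in $L^2_{loc}$ as $\epsilon\to0$, then they converge locally uniformly in $H^1(M)$, with their $r$-derivatives.

We differentiate inner products by the rule $(v',w)'=(v''+pv',w)+(v',w')$. For $w$ satisfying (1.1), define real functions of $r$ by
$$
a=\|w'\|^2+(\kappa w,w),\qquad b=\rho^{-2}q_r(w),\qquad K=a-b,\qquad I+iF=(w',w).
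$$
Then
$$
I'=\|w'\|^2+b-(\kappa w,w)=2\|w'\|^2-K,\qquad F'=-\epsilon\|w\|^2,\tag{1.3}
$$
$$
\|w'-ikw\|^2=\|w'\|^2+k^2\|w\|^2-2kF.\tag{1.4}
$$

From now on, *solution* means a solution with $\epsilon=0$ unless we say otherwise. The flux $F$ of a solution is constant. So is the Wronskian of two solutions,
$$
W(v,w)=\langle v',w\rangle-\langle v,w'\rangle .
$$
A solution is *outgoing* if $w\in\mathcal B^*$ and $w'\simeq ikw$.

**Lemma 1.1.** *If a solution satisfies (0.1), then $w'-ikw\simeq-2ik\sum_\ell c_\ell^{in}\theta^{in}_\ell e_\ell$. In particular, $w$ is outgoing if $c^{in}=0$.*

*Proof.* Let $Y$ be a finite partial sum of (0.1). Then $Y,Y'$ are bounded and $Y''+pY'+k^2Y\to0$. Put $J=\operatorname{Re}[(w',w)-2(Y',w)+(Y',Y)]$. Since $b\ge0$,
$$
J'\ge\|w'-Y'\|^2-k^2\|w-Y\|^2-o(1)(1+\|w\|^2).
$$
Integrate against $R^{-1}\chi(r/R)$, where $\chi\in C_0^\infty((0,3))$, $0\le\chi\le1$, and $\chi=1$ on $[1,2]$. We have $J=\frac12(\|w\|^2)'+O(1+\|w\|^2)$ and $w\in\mathcal B^*$, so integration by parts shows that the left side contributes $O(1/R)$. Hence
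$$
\limsup_{R\to\infty}\frac1R\int_R^{2R}\|w'-Y'\|^2dr\le3k^2\,\mathsf M[\|w-Y\|^2].
$$
Dyadic summation gives the same bound for $\mathsf M[\|w'-Y'\|^2]$. The bound tends to zero as $Y$ exhausts the series. Finally, $Y'-ikY$ equals the corresponding partial sum of the asserted series up to $o(1)$. ∎

## 2. Rellich type theorem

In this section the end is regular.

**Theorem 2.1.** *A solution with $w\simeq0$ vanishes identically.*

We first record a monotonicity formula, which is used again in §3.

**Lemma 2.2.** *There are $r_0$ and a smooth increasing function $\zeta>0$ tending to $1$ such that, for $r\ge r_0$, we have $\kappa\ge k^2/2$ and every $w$ satisfying (1.1) obeys*
$$
(\zeta K)'\ge\zeta\,\big(\beta b/r-2\epsilon F\big).\tag{2.1}
$$

*Proof.* By (1.1),
$$
K'=2\frac{\rho'}\rho b-\rho^{-2}(\partial_rq_r)(w)-(pw',w')+((\kappa'+p\kappa)w,w)-2\epsilon F .
$$
For large $r$, (1.2) bounds the three middle terms by $Cr^{-1-\sigma}(a+b)=Cr^{-1-\sigma}(K+2b)$. Thus $K'\ge\beta b/r-Cr^{-1-\sigma}K-2\epsilon F$ for large $r$. Take $\zeta=\exp(-Cr^{-\sigma}/\sigma)$. ∎

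*Proof of Theorem 2.1.* By Lemma 1.1, $w'\simeq0$. So $a$ and $I$ tend to zero along a sequence $r_m\to\infty$. We work on $[r_0,\infty)$. Since $\zeta K$ is non-decreasing and $K\le a$, we have $K\le0$. By (1.3), $I$ is then non-decreasing, so $I\le0$.

Put $N=\|w\|^2$. From $K\le0$ we get $b\ge a\ge k^2N/2$, and (2.1) gives
$$
K'\ge\beta k^2N/(2r).\tag{2.2}
$$
Also $N'=2I+(pw,w)\le CN$. Hence, if $N$ has a zero, $w$ vanishes for all larger $r$, and we are done.

Suppose instead that $N>0$, and put
$$
\nu=-I/N\ge0,\qquad\mu=\nu^2-K/N\ge0,\qquad\bar p=(pw,w)/N .
$$
Then $N'/N=\bar p-2\nu$, and $\nu^2\le\|w'\|^2/N$ by the Cauchy–Schwarz inequality. By (1.3),
$$
\nu'=\frac{K-2\|w'\|^2}N+2\nu^2-\bar p\nu\le\frac KN-\bar p\nu .
$$
Together with (2.2), this yields
$$
\mu'=2\nu\nu'-\frac{K'}N+(\bar p-2\nu)\frac KN\le2|\bar p|\,\mu-\frac{\beta k^2}{2r}.
$$
Since $\bar p$ is integrable at infinity and $1/r$ is not, $\mu$ eventually becomes negative. This is a contradiction. ∎

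## 3. Boundary values of the resolvent

Put $R(z)=(H-z)^{-1}$. We need its boundary values only locally, and only at almost every energy.

**Lemma 3.1.** *Let $f\in L^2(\mathcal M)$. For almost every $\lambda$, $R(\lambda+i\epsilon)f$ converges in $L^2_{loc}(\mathcal M)$ as $\epsilon\downarrow0$.*

*Proof.* Let $D\subset\mathcal M$ be compact and $\Pi=1_{[0,m]}(H)$. For $\phi\in L^2$, the function $e^{t\sqrt H}\Pi\phi$ solves $(\partial_t^2+\Delta)\psi=0$. In a chart this is a uniformly elliptic equation in divergence form with bounded coefficients. Weak solutions of such equations are locally bounded in terms of their $L^2$ norm [GT, Theorem 8.17]. So $\|\Pi\phi\|_{L^\infty(D)}\le C\|\phi\|_{L^2}$, and consequently $1_D\Pi$ is Hilbert–Schmidt.

Apply (Q-1) to $G\phi=(1_D\Pi\phi,(\phi,f))\in L^2(D)\oplus\mathbb C$. It shows that $1_D\Pi R(\lambda+i\epsilon)f$ converges for almost every $\lambda$. The remainder $(1-\Pi)R(\lambda+i\epsilon)f$ converges for every $\lambda<m$. Now use countably many $D$ and $m$. ∎

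A solution $v$ on a part $\{r>r_1\}$ of an end is a *limit solution* if it is the $L^2_{loc}$ limit, as $\epsilon\downarrow0$, of solutions $v_\epsilon$ of (1.1) with $\|v_\epsilon\|^2+\|v_\epsilon'\|^2+\rho^{-2}q_r(v_\epsilon)$ integrable at infinity. Limit solutions form a vector space. If $f$ has compact support, the limit in Lemma 3.1 is a limit solution far out on every end.

Write $F_\epsilon,I_\epsilon,K_\epsilon,b_\epsilon$ for the quantities attached to $v_\epsilon$. By (1.3), for fixed $r$,
$$
\epsilon\int_r^\infty\|v_\epsilon\|^2ds=F_\epsilon(r)\longrightarrow F,\tag{3.1}
$$
where $F$ is the flux of $v$.

**Lemma 3.2.** *On any end, $W(v,w)=0$ if $v$ is a limit solution and $w$ is outgoing.*

*Proof.* Put $\tau=\epsilon/(2k)$. By (1.1),
$$
\frac d{dr}W(v_\epsilon,e^{-\tau r}w)=\tau e^{-\tau r}\big\langle v_\epsilon,\ 2(w'-ikw)+(p-\tau)w\big\rangle .
$$
This Wronskian is integrable at infinity, so we may integrate from infinity. For fixed $r$ we obtain
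$$
|W(v_\epsilon,e^{-\tau r}w)|^2\le\Big(\tau\int_r^\infty\|v_\epsilon\|^2ds\Big)\Big(\tau\int_r^\infty e^{-2\tau s}\|2(w'-ikw)+(p-\tau)w\|^2ds\Big).
$$
The first factor is bounded by (3.1). The second tends to zero, because $w\in\mathcal B^*$, $2(w'-ikw)+pw\simeq0$, and Cesàro convergence implies Abel convergence. The left side tends to $|W(v,w)|^2$. ∎

**Lemma 3.3.** *On a regular end, every limit solution $v$ is outgoing.*

*Proof.* Fix a large $r$, and let $\kappa_+(r)$ be the supremum of $\kappa$ on $[r,\infty)\times M$. The first identity in (1.3) gives
$$
\int_r^\infty\|v_\epsilon'\|^2ds\le|I_\epsilon(r)|+\kappa_+(r)\int_r^\infty\|v_\epsilon\|^2ds .
$$
Integrate (2.1) over $(r,\infty)$. Using $0\le2F_\epsilon\le k\|v_\epsilon\|^2+k^{-1}\|v_\epsilon'\|^2$ and (3.1), we get
$$
\zeta(r)K_\epsilon(r)+\beta\int_r^\infty\zeta b_\epsilon\frac{ds}s\le2\epsilon\int_r^\infty F_\epsilon\,ds\le\Big(k+\frac{\kappa_+(r)}k\Big)F_\epsilon(r)+\frac\epsilon k|I_\epsilon(r)| .
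$$
Let $\epsilon\downarrow0$. By Fatou's lemma, the quantities attached to $v$ satisfy
$$
\int^\infty b\,\frac{ds}s<\infty,\qquad\limsup_{r\to\infty}K\le2kF .
$$
The first relation implies $\mathsf M[b]=0$, so $\mathsf M[a]\le2kF$. Hence $v\in\mathcal B^*$, and (1.4) gives $v'\simeq ikv$. ∎

The last lemma says that flux cannot escape into ever higher modes of the cross-section.

**Lemma 3.4.** *Let $w$ be outgoing, with $\mathsf M[\,|\langle w,e_\ell\rangle|\,]=0$ for every $\ell$. Then $w\simeq0$.*

*Proof.* By (1.4) it suffices to prove $F=0$. Choose $r_m\to\infty$ at which
$$
\|w'-ikw\|^2+\sum_{\ell\le m}|\langle w,e_\ell\rangle|<1/m .
$$
By (1.4), $w(r_m)$ and $w'(r_m)$ are bounded. Therefore $w(r_m)\to0$ weakly in $L^2(M)$.

For $\tau>0$ put $P(r)=(1+\tau L(r))^{-1}$. For fixed $\phi$, the function $\psi=P\phi$ is defined by $(\psi,\eta)+\tau q_r(\psi,\eta)=(\phi,\eta)$ for all $\eta\in H^1(M)$. Differentiation gives
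$$
(\psi',\eta)+\tau q_r(\psi',\eta)=(p(\phi-\psi),\eta)-\tau(\partial_rq_r)(\psi,\eta).
$$
Take $\eta=\psi'$, and use (1.2) and $\|\psi\|^2+\tau q_r(\psi)\le\|\phi\|^2$. This gives $\|P'(r)\|\le Cr^{-1-\sigma}$, with $C$ independent of $\tau$. In particular, the compact operators $P(r)$ converge in norm as $r\to\infty$. Hence $F_\tau:=\operatorname{Im}(w',Pw)$ tends to zero along $r_m$.

The numbers $q_r(w,Pw)$, $(w,Pw)$ and $(w',Pw')$ are real, and $\kappa+p\omega$ depends only on $r$. So (1.1) gives $F_\tau'=\operatorname{Im}[\omega(pw,Pw)+(w',P'w)]$, and
$$
|F_\tau(r)|\le C\int_r^\infty s^{-1-\sigma}\big(\|w\|^2+\|w'\|^2\big)ds .
$$
The integral converges because $w,w'\in\mathcal B^*$. Let $\tau\to0$, so that $F_\tau(r)\to F$, and then let $r\to\infty$. ∎

# Chapter 2. The inverse problem

We now assume the hypotheses of Theorem A. Let $\mathcal O$ be the regular part of the common end.

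## 4. From S-matrix to the resolvent on the observed end

**Theorem 4.1.** *For $f,g\in L^2(\mathcal O)$ and every bounded Borel function $\varphi$,*
$$
(\varphi(H^{(1)})f,g)=(\varphi(H^{(2)})f,g).\tag{4.1}
$$

*Proof.* By density and polarization we may take $f=g\in C_0^\infty(\mathcal O)$. By Lemma 3.1, there is a set of $\lambda$ of positive measure on which (S) holds and both limits
$$
v^{(i)}=\lim_{\epsilon\downarrow0}R^{(i)}(\lambda+i\epsilon)f
$$
exist. Fix such a $\lambda$. On the ends, functions are taken in reduced form. The difference $w=v^{(1)}-v^{(2)}$ is a limit solution on the whole first end. We claim that $w=0$.

Fix $\ell$ and take $u^{(1)},u^{(2)}$ from (S). They coincide on the first end: by Theorem 2.1 if it is regular, and by (0.2) and unique continuation if it is a cusp. Call their common restriction $u_\ell$. Green's formula on a large compact part of $\mathcal M^{(i)}$ gives
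$$
\int_{\mathcal O}fu^{(i)}\,dV=-\sum_jW_j(v^{(i)},u^{(i)}),
$$
where $W_j$ is the Wronskian far out on the $j$-th end. The terms with $j\ne1$ vanish by Lemmas 1.1 and 3.2. The left side is independent of $i$. Subtracting the two identities, we obtain
$$
W(w,u_\ell)=0\qquad\text{for every }\ell.\tag{4.2}
$$

*Regular end.* By Lemma 3.3, $w$ is outgoing. Write (4.2) as
$$
\langle w,u_\ell'-iku_\ell\rangle=\langle w'-ikw,u_\ell\rangle .
$$
The modulus of the right side has mean zero. By Lemma 1.1, $u_\ell'-iku_\ell\simeq-2ik\theta_\ell^{in}e_\ell$. Hence $\mathsf M[\,|\langle w,e_\ell\rangle|\,]=0$ for every $\ell$. Lemma 3.4 and Theorem 2.1 give $w=0$.

*Pure cusp.* Each $y_m^{out}e_m$ is outgoing by Lemma 1.1, so $W(w,y_m^{out}e_m)=0$ by Lemma 3.2. Inserting (0.2) into (4.2) then gives $W(w,y_\ell^{in}e_\ell)=0$. Thus the scalar function $\langle w,e_\ell\rangle$ has zero Wronskian with both $y_\ell^{in}$ and $y_\ell^{out}$, and so it vanishes. Since $\ell$ is arbitrary, $w=0$.

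The functions $m_j(z)=(R^{(j)}(z)f,f)$, $j=1,2$, therefore have equal boundary values on a set of positive measure. They have non-negative imaginary part in the upper half-plane, so $(m_1+i)^{-1}-(m_2+i)^{-1}$ is bounded and holomorphic there. Such a function is zero if its boundary values vanish on a set of positive measure. Hence $m_1=m_2$, and the two spectral measures of $f$ agree. ∎

## 5. Finite speed and controllability

In this section $\mathcal M$ is either manifold.

**Lemma 5.1.** *$\mathcal M^{reg}$ is connected and dense, and $d$ restricts to its Riemannian distance. The chart maps are Lipschitz, $d$ induces the topology of $\mathcal M$, and closed balls are compact.*

*Proof.* A set of 2-capacity zero has Hausdorff dimension at most $n-2$ [HKM, Chapter 2]. By radial projection, almost every ray from a point $x$ of a chart therefore misses the singular set, except possibly at $x$. So any two points $x,y$ of a chart are joined by a broken line of Euclidean length at most $2|x-y|$ whose interior points are regular.

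This shows that the chart maps are Lipschitz and that $d$ is finite. It also lets a path with regular endpoints bypass finitely many singular points at arbitrarily small cost in length, which proves the first assertion. By (H-1), paths from a point to the complement of a fixed neighbourhood have length bounded below, so $d$ induces the topology. Closed balls are compact because $|dr|=1$ on the ends. ∎

In particular, bounded Lipschitz functions are multipliers of $H^1(\mathcal M)$. For a set $V$, write $d_V=d(\cdot,V)$. Put $C(t)=\cos(t\sqrt H)$.

**Lemma 5.2.** *For non-empty open $V\subset\mathcal M$ and $0<T\le\infty$,*
$$
\overline{\operatorname{span}}\,\{C(t)\phi:\ \phi\in L^2(V),\ |t|<T\}=L^2(\{d_V<T\}).\tag{5.1}
$$

*Proof.* Let $\phi\in C_0^\infty(V\cap\mathcal M^{reg})$ and $u=C(t)\phi$. Take a smooth non-decreasing $\chi$ which is zero on $(-\infty,0]$, positive on $(0,\infty)$, and constant on $[1,\infty)$. Since $|\nabla d_V|\le1$,
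$$
\frac d{dt}\int\chi(d_V-t)\big(|u_t|^2+|\nabla u|^2\big)=-\int\chi'(d_V-t)\big(|u_t|^2+|\nabla u|^2+2\operatorname{Re}\bar u_t\,\nabla u\cdot\nabla d_V\big)\le0 .
$$
The integral on the left vanishes at $t=0$. So $u(t)=0$ on $\{d_V>|t|\}$, and the inclusion $\subset$ follows by density.

Conversely, let $\eta\in L^2(\{d_V<T\})$ be orthogonal to the left side of (5.1). Then $u(t)=\int_0^tC(s)\eta\,ds$ is a finite-energy wave which vanishes on $(-T,T)\times V$. By (Q-2) on $\mathcal M^{reg}$ and Lemma 5.1, it vanishes near $(0,x)$ for every regular $x$ with $d_V(x)<T$. Hence $\eta=u_t(0)=0$. ∎

## 6. Uniqueness

### 6.1. The intertwining operator

By (4.1), the rule
$$
U\sum_jC^{(1)}(t_j)\phi_j=\sum_jC^{(2)}(t_j)\phi_j,\qquad\phi_j\in L^2(\mathcal O),
$$
preserves norms of finite sums. By (5.1) with $T=\infty$, it extends to a unitary operator $U:L^2(\mathcal M^{(1)})\to L^2(\mathcal M^{(2)})$. This operator is the identity on $L^2(\mathcal O)$. The formula $2C(t)C(s)=C(t+s)+C(t-s)$ gives $UC^{(1)}(t)=C^{(2)}(t)U$.

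Let $f$ and $\tilde f$ be real continuous functions on $\mathcal M^{(1)}$ and $\mathcal M^{(2)}$. We call them *partners*, and write $f\leftrightarrow\tilde f$, if $UfU^{-1}=\tilde f$ as self-adjoint multiplication operators. Equivalently, $UL^2(\{f<t\})=L^2(\{\tilde f<t\})$ for all $t$. The spectral theorem gives three rules.

- **(a)** If $f\leftrightarrow\tilde f$, $g\leftrightarrow\tilde g$ and $\Psi:\mathbb R^2\to\mathbb R$ is continuous, then $\Psi(f,g)\leftrightarrow\Psi(\tilde f,\tilde g)$.
- **(b)** Partners have the same spectrum, hence the same infimum and supremum. Applied to differences, this shows that partners are unique and that $\leftrightarrow$ preserves order and uniform distance.
- **(c)** If $f_m\leftrightarrow\tilde f_m$ and $f_m\to f$ uniformly, then $\tilde f_m$ converges uniformly to a partner of $f$.

Lemma 5.2 gives a fourth rule, for non-empty open sets.

- **(d)** If $UL^2(V)=L^2(\widetilde V)$, then $d_V\leftrightarrow d_{\widetilde V}$.

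Call a function *proper* if it tends to $+\infty$ at infinity.

**Lemma 6.1.** *Let $f\leftrightarrow\tilde f$ both be proper, with $\min f=0$. Then their zero sets $Z,\widetilde Z$ are non-empty and compact, and $d_Z\leftrightarrow d_{\widetilde Z}$.*

*Proof.* By (b), $\min\tilde f=0$. By (d), $d_{\{f<\epsilon\}}\leftrightarrow d_{\{\tilde f<\epsilon\}}$. By compactness these functions converge uniformly to $d_Z$ and $d_{\widetilde Z}$ as $\epsilon\downarrow0$. Apply (c). ∎

### 6.2. Distance functions

**Lemma 6.2.** *For every $x\in\mathcal M^{(1)}$ there is a non-empty compact set $\widetilde Z\subset\mathcal M^{(2)}$ with $d_x\leftrightarrow d_{\widetilde Z}$. For $x\in\mathcal O$ one has $\widetilde Z=\{x\}$.*

*Proof.* Call $x$ *good* if $d_x$ has a proper partner. By Lemma 6.1, it suffices to show that every point is good. By (c), the good points form a closed set.

If $x\in\mathcal O$, a small ball $B(x,\epsilon)$ is the same subset of $\mathcal O$ in both manifolds. Applying (d) to it and letting $\epsilon\downarrow0$ gives $d_x\leftrightarrow d_x$. So the interior $\Omega$ of the set of good regular points is non-empty.

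Let $x_0\in\Omega$, and let $\delta\in(0,\infty]$ be its distance from the singular set. We claim that $B(x_0,\delta)\subset\Omega$. Take $y\ne x_0$ in this ball and a shortest path $\gamma$ from $x_0$ to $y$. It exists by Lemma 5.1, and it is a smooth geodesic because it stays in the ball. Choose an interior point $x_1$ of $\gamma$ lying in $\Omega$. By (a), the proper function
$$
f=|d_{x_0}-d(x_0,y)|+|d_{x_1}-d(x_1,y)|
$$
has a proper partner, and $f(y)=0$.

Suppose $f(y')=0$. Follow $\gamma$ from $x_0$ to $x_1$, and continue by a shortest path to $y'$. The resulting path has length $d(x_0,y)=d(x_0,y')<\delta$. It is thus a shortest path inside the regular part, hence a smooth geodesic. It has the same initial segment and the same length as $\gamma$, so $y'=y$. The zero set of $f$ is therefore $\{y\}$, and $y$ is good by Lemma 6.1. This proves the claim.

By the claim, $\Omega$ is closed as well as open in the regular part. That part is connected and dense, so every point is good. ∎

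### 6.3. Proof of Theorem A

Let $x\in\mathcal M^{(1)}$. Take $\widetilde Z$ from Lemma 6.2, and choose $\tilde x\in\widetilde Z$. The same lemma, with the manifolds interchanged, gives a non-empty compact set $Z$ with $d_Z\leftrightarrow d_{\tilde x}$. Since $d_{\tilde x}\ge d_{\widetilde Z}$, rule (b) gives $d_Z\ge d_x$. This forces $Z=\{x\}$.

Thus for each $x$ there is a unique point $\Phi(x)$ with
$$
d_x\leftrightarrow d_{\Phi(x)} .
$$
By symmetry, $\Phi$ is a bijection. By (b),
$$
d(x,y)=\sup|d_x-d_y|=\sup|d_{\Phi(x)}-d_{\Phi(y)}|=d(\Phi(x),\Phi(y)).
$$
Moreover, $\Phi$ is the identity on $\mathcal O$, and hence on the common end. This proves (1).

By Lemma 5.1, the $n$-dimensional Hausdorff measure of $d$ is the Riemannian volume on the regular part and vanishes on the singular set. So $\Lambda$ depends only on the metric space, and $\Lambda(\Phi(x))=\Lambda(x)$. Under (L), the regular points are exactly those with $\Lambda=1$. This proves (2).

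Finally, $\Phi$ restricts to a distance-preserving bijection between two connected smooth Riemannian manifolds. By the Myers–Steenrod theorem [MS], such a map is a smooth Riemannian isometry. This proves (3). ∎
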